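\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{parskip}
\usepackage{mdframed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\B{\mathbb{B}}
\def\sN{\mathsf{N}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cM{\mathcal{M}}
\def\tX{\widetilde{X}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Eells--Sampson theorem on singular spaces]{The Eells--Sampson theorem on singular spaces without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
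We prove the Eells--Sampson theorem on every compact singular space whose linear heat flow turns bounded functions into continuous ones. From any continuous map into a compact space of nonpositive curvature, the harmonic map heat flow stays continuous and converges uniformly to an energy minimizer in the same homotopy class. No curvature bound, doubling property or Poincar\'e inequality is assumed on the domain, and the target may be singular. Under scale invariant estimates for the linear flow, flows into manifolds have the full H\"older exponent of the linear flow, and flows into arbitrary CAT(0) spaces have an exponent independent of the target. On conic manifolds with arbitrary link we obtain the optimal exponent for smooth targets, and we show that it fails for singular ones.
\end{abstract}
\maketitle

\section{\bf Introduction}

A \emph{diffusion space} consists of a compact geodesic metric space $(X,d)$, a Borel probability measure $m$ of full support, and an $m$-symmetric Feller process $(Z_t)$ on $X$ with continuous paths and infinite lifetime. We write $P_t$, $\Delta$ and $(\cE,\cF)$ for its semigroup, generator and Dirichlet form. This form is regular and strongly local \cite{FOT}. Our model example is an $(n+1)$-dimensional \emph{conic manifold}, $n\ge1$. This is the interior of a compact connected manifold with boundary $\B$, with a metric equal to $dx^2+x^2g_\B$ in a collar. We complete it by one tip for each component of $\B$ and use the Friedrichs Laplacian.

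Let $\sN\subset\R^L$ be a closed Riemannian manifold. The harmonic map heat flow
\begin{equation}\label{HHF}
\left\{\begin{aligned}
\partial_tu-\Delta u&\perp T_u\sN&&\text{on }X\times(0,\infty),\\
u(\cdot,0)&=u_0&&\text{on }X
\end{aligned}\right.
\end{equation}
is the gradient flow of $E(u)=\frac12\cE(u,u)$. If $X$ is a closed manifold and $\sN$ has nonpositive sectional curvature, then by J.~Eells and J.~H. Sampson \cite{ES} and P.~Hartman \cite{Har} the flow deforms every map into a harmonic one. This article asks how singular $X$ can be for that to remain true.

Y.~Shao and C.~Wang \cite{SW} began the study of \eqref{HHF} on conic manifolds. They treated local and global existence under conditions tying the weight of the initial map to the spectrum of the link $\B$, and did not address convergence. Their global argument uses Bochner's formula and a lower Ricci bound. On a cone such a bound is available only if ${\rm Ric}_\B\ge(n-1)g_\B$.

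For CAT(0) targets, J.~Jost \cite{Jost98} and U.~Mayer \cite{May} constructed the flow as a curve in $L^2$, and K.-T.~Sturm \cite{St05} constructed a nonlinear semigroup of Lipschitz maps under a Ricci type condition. Lipschitz regularity of the $L^2$ flow was recently proved for smooth domains in \cite{LSSW,ZZ,LW}. B.-X.~Han, H.-C.~Zhang and X.-P.~Zhu \cite{HZZ} extended it to ${\rm RCD}(K,N)$ domains, and they record Jost's question whether the flow converges to a harmonic map. All these regularity theorems concern domains with a local lower Ricci bound. Certain sub-Riemannian domains were treated by Y.~Dong \cite{Dong}.

More is known in the elliptic case. Harmonic maps are H\"older continuous under doubling and Poincar\'e type hypotheses \cite{Jost97,Lin,EF}. Closest to our point of view, J.~Picard \cite{Pic} showed that, for manifold targets satisfying a convexity condition, continuity of harmonic functions implies continuity of harmonic maps. See also \cite{Ken,KuS}.

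Our only hypothesis on the domain is the following.
\begin{mdframed}
\begin{itemize}
\item[(S)] For all $t>0$ and $f\in L^\infty(X)$, the function $P_tf$ has a continuous version.
\end{itemize}
\end{mdframed}
It holds on all conic manifolds, and on compact admissible Riemannian polyhedra, manifolds with uniformly elliptic measurable metrics, sub-Riemannian manifolds, ${\rm RCD}(K,N)$ spaces and Sierpi\'nski carpets; see \cite{St96,EF,BBK}. It does not force $X$ to be finite dimensional.

For singular targets we use the energy defined through the heat kernel, in the manner of \cite{Jost94}, and the flow is its gradient flow; see Section~\ref{S2.2}. Our main result is as follows.

\begin{theorem}\label{T1}
Let $X$ be a diffusion space satisfying {\rm(S)}, and let $\sN$ be a compact, locally {\rm CAT(0)} geodesic space. For every continuous $u_0:X\to\sN$, the harmonic map heat flow $u$ is continuous on $X\times[0,\infty)$. As $t\to\infty$, it converges uniformly to a map which minimizes the energy in the homotopy class of $u_0$.

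If $\sN$ is a closed Riemannian manifold, then $u$ is the unique continuous weak solution of \eqref{HHF}.
\end{theorem}

Behind this is a smoothing theorem, for which (S) is also necessary. It concerns maps from a covering $\tX$ of $X$ to a complete CAT(0) space $Y$ which are equivariant for an isometric action $\rho$ of the deck group.

\begin{theorem}\label{T2}
For a diffusion space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(S)} holds.
\item[(ii)] For every $\tX$, every locally compact $Y$ and every $\rho$, the flow of each locally bounded measurable equivariant map is continuous on $\tX\times(0,\infty)$.
\end{itemize}
When they hold, each flow in {\rm(ii)} converges uniformly to an energy minimizer, provided that a minimizer exists.
\end{theorem}

Quantitative information passes to the nonlinear flow as well. The next theorem uses three conditions from Section~\ref{S6}. Condition (M) says that $Z$ moves a distance $O(t^{1/\beta})$ in time $t$, (R) is the scale invariant $C^\alpha$ estimate for $P_t$, and (H) collects standard consequences of two-sided Gaussian or sub-Gaussian heat kernel bounds. The quantity $\osc(u_0)$ is the oscillation on a fixed ball of $\tX$.

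\begin{theorem}\label{T3}
Assume {\rm(S)} and {\rm(M)}.
\begin{itemize}
\item[(i)] Let {\rm(R)} hold with exponent $\alpha\in(0,1]$, and let $\sN$ in Theorem~\ref{T1} be a closed Riemannian manifold. Then $\sup_{t\ge t_0}\|u_t\|_{C^\alpha(X)}<\infty$ for every $t_0>0$.
\item[(ii)] Let {\rm(H)} hold. There are $\gamma>0$ and $C$, depending only on $\tX$, such that for every complete {\rm CAT(0)} space $Y$, every $\rho$ and every locally bounded equivariant $u_0$,
$$
d(u_t(x),u_s(x'))\le C\osc(u_0)\Big(\frac{d(x,x')+(s-t)^{1/\beta}}{t^{1/\beta}}\Big)^\gamma
$$
whenever $0<t\le s\le\min\{2t,1\}$ and $d(x,x')\le t^{1/\beta}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $X$ be any $(n+1)$-dimensional conic manifold and $\lambda$ the least positive eigenvalue of $-\Delta_\B$. Define $\alpha\in(0,1]$ by
$$
\alpha(\alpha+n-1)=\min\{\lambda,n\}.
$$
\begin{itemize}
\item[(i)] Theorems~\ref{T1}--\ref{T3} apply to $X$, with $\beta=2$ and this $\alpha$. For every connected link there is a conic manifold, with two tips having that link, on which the exponent in Theorem~\ref{T3}{\rm(i)} cannot be increased.
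\item[(ii)] For every $\gamma>0$ there are a $3$-dimensional conic manifold with $\alpha=1$, a locally compact {\rm CAT(0)} space, and a continuous flow between them which is not of class $C^\gamma$ at any time.
\end{itemize}
\end{theorem}

Thus there are domains on which all flows into closed nonpositively curved manifolds are Lipschitz, while a flow into a singular target is not.

The difficulty is that there is no gradient estimate, and under (S) alone there is not even a Harnack inequality. We replace both by the inequality $\varphi\circ u_t\le P_{t-s}(\varphi\circ u_s)$ for convex $\varphi$. This is a parabolic form of the classical fact that harmonic maps pull convex functions back to subharmonic ones. We prove it by the flow interchange method of \cite{MMS}, which was applied to harmonic maps on Euclidean domains in \cite{LMTV}. For convergence one must also bound the oscillation of the lifted flow uniformly in time, without a Poincar\'e inequality for maps. We do so by counting the steps of $u_t(Z)$ with forward and backward martingales.

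Section~\ref{S2} sets up the function spaces and the flow, and Section~\ref{S3} proves the comparison with $P_t$. Continuity and convergence occupy Sections~\ref{S4} and~\ref{S5}. Theorems~\ref{T3} and~\ref{T4} are proved in Sections~\ref{S6} and~\ref{S7}.

\textbf{Notations:}

All distances are written $d$, and $\la f,g\ra=\int fg\,dm$. We put $\cE_h(f,g)=h^{-1}\la f-P_hf,g\ra$ and $\cE(f)=\cE(f,f)$, so that $\cE_h(f)\uparrow\cE(f)$ as $h\downarrow0$. The energy measure $\Gamma(f)$ has mass $\cE(f)$. A function $\varphi$ is $\kappa$-convex if $\varphi(c(s))-\kappa s^2/2$ is convex along unit speed geodesics $c$. We write $u_t=u(\cdot,t)$. Ranges and oscillations of measurable maps are understood in the essential sense.

\section{\bf Function spaces on diffusion spaces}\label{S2}

\subsection{\bf The linear flow on a covering}
Let $\pi:\tX\to X$ be a connected regular covering with deck group $G$. We lift the length metric, the measure and the paths of $Z$, and keep the same letters. The lifted process is $G$-invariant, and it is symmetric because the stationary process on $X$ is reversible. Functions on $X$ are regarded as $G$-invariant functions on $\tX$, and $d_X$ is the distance between projections.

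Fix $r_0\in(0,1)$ such that $\pi$ is isometric on balls of radius $4r_0$. Fix $o\in\tX$, the ball $K=B(o,R_0)$ with $R_0=1+\diam X$, and a Borel fundamental domain $F\subset K$. On $\tX$ put
$$
w=1+d(\cdot,o),\qquad D_t=\sup_{s\le t}d(Z_0,Z_s),\qquad \bE_m=\int_F\bE_x\,dm(x).
$$

\begin{lem}\label{steps}
Let $0<\delta\le r_0$ and $k\ge0$.
\begin{itemize}
\item[(i)] $\sup_x\bP_x(D_t\ge\delta)\to0$ as $t\to0$, and $\sup_x\bE_xD_T^k<\infty$ for all $T$.
\item[(ii)] For small $t$ and all $x$, $\ \bE_x[(1+D_t)^k;D_t\ge\delta]\le C\,\bP_x(d_X(Z_0,Z_t)\ge\delta/2)$.
\item[(iii)] $\bE_m[(1+D_t)^k;D_t\ge\delta]=o(t)$ as $t\to0$.
\end{itemize}
\end{lem}
\begin{proof}
By the Feller property, $\bP_x(d_X(Z_0,Z_t)\ge\delta/2)\to0$ uniformly in $x$. Let $\tau$ be the first time at which $D_\tau=\delta$. The strong Markov property at $\tau$ gives, for small $t$,
$$
\bP_x(\tau\le t)\le2\,\bP_x(d_X(Z_0,Z_t)\ge\delta/2).
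$$
In particular $q=\sup_x\bE_xe^{-\tau}<1$. The probability of completing $j$ successive steps of length $\delta$ by time $T$ is at most $e^Tq^j$. This proves (i), and another use of the strong Markov property gives (ii).

Cover $\{d_X\ge\delta/2\}\subset X\times X$ by finitely many sets $\{f>1\}\times\{g>1\}$, where $f,g\in\cF\cap C(X)$ are nonnegative with disjoint supports. By locality $t^{-1}\la f,P_tg\ra\to-\cE(f,g)=0$. Hence (iii) follows from (ii).
\end{proof}

\begin{lem}\label{equi}
Assume {\rm(S)}. The functions $(x,t)\mapsto P_tf(x)=\bE_xf(Z_t)$, with $f$ Borel and $|f|\le w^2$, are equicontinuous at each point of $\tX\times(0,\infty)$. For all $x$ and $t>0$, the law of $Z_t$ under $\bP_x$ is equivalent to $m$.
\end{lem}
\begin{proof}
Let $T_t:L^\infty(X)\to C(X)$ select the continuous version of $P_tf$. Every operator from $L^\infty$ to a separable space is weakly compact, and $C(X)$ has the Dunford--Pettis property \cite{Gro}. So $T_t=T_{t/2}T_{t/2}$ is compact. It therefore turns bounded pointwise convergence into uniform convergence. By the monotone class theorem, $T_tf(x)=\bE_xf(Z_t)$ for every $x$ and every bounded Borel $f$. This gives equicontinuity in $x$ on $X$, and absolute continuity on both $X$ and $\tX$.

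On $\tX$, Lemma~\ref{steps}(i) allows us to truncate and assume $|f|\le1$. For $s<t$, transplant $P_{t-s}f$ from $B(x_0,2r_0)$ to $X$ and extend it by zero to a function $g$. On $B(x_0,r_0)$ we have $|P_tf-(P_sg)\circ\pi|\le2\sup_x\bP_x(D_s\ge r_0)$. Hence the functions $P_tf$, $t\ge t_0>0$, are uniformly equicontinuous on $\tX$. Equicontinuity in $t$ follows from $P_{t+s}f-P_tf=(P_s-1)P_tf$ and Lemma~\ref{steps}(i).

The indicator of a $P_t$-invariant set has a continuous version, so it is constant a.e. An irreducible symmetric semigroup is positivity improving \cite[Theorem~2.9]{Ouh}. Thus $m(A)>0$ implies $P_{t/2}1_A>0$ a.e., and then $P_t1_A>0$ everywhere.
\end{proof}

Our space of test functions is the completion $\cT$ of $C_c(\tX)$ in the norm
$$
\|\eta\|=\sup_x\sum_{g\in G}w(gx)^2|\eta(gx)|.
$$
For $\eta\in\cT$, the sum $\bar\eta(x)=\sum_g\eta(gx)$ is a continuous function on $X$.

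\begin{lem}
Under {\rm(S)}, $P_t$ is a strongly continuous semigroup on $\cT$.
\end{lem}
\begin{proof}
Let $\eta\in C_c(\tX)$. Since $P_t\eta(gx)=\bE_x\eta(gZ_t)$ and $w(gx)\le(1+D_t)w(gZ_t)$, we have $\|P_t\eta\|\le\|\eta\|\sup_x\bE_x(1+D_t)^2$. The terms with $w(gx)>R$ contribute only on the event $D_t\ge R-C_\eta$. As $P_t\eta$ is continuous, it belongs to $\cT$. To see that $\|P_t\eta-\eta\|\to0$, use the uniform continuity of $\eta$ on $\{D_t<\delta\}$ and Lemma~\ref{steps}(i) on the complement.
\end{proof}
The generator of this semigroup is again denoted by $\Delta$.

\subsection{\bf Equivariant maps and their energy}\label{S2.2}
Let $Y$ be a complete CAT(0) space, $y_0\in Y$, and $\rho:G\to{\rm Isom}(Y)$ a homomorphism. By the \v Svarc--Milnor lemma, $d(\rho(g)y_0,y_0)\le Cw(go)$. Let $\cH$ be the space of Borel maps $v:\tX\to Y$ with separable range such that $v(gx)=\rho(g)v(x)$ and $d(v,y_0)\in L^2(F)$. With the distance $d_2(u,v)=\|d(u,v)\|_{L^2(X)}$, it is a complete CAT(0) space. Put
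$$
e_h(v)(x)=\frac1{2h}\bE_x\,d^2(v(x),v(Z_h)),\qquad E_h(v)=\frac12\int_Xe_h(v)\,dm .
$$
The \emph{energy}, and the \emph{local energy} on an open set $U\subset X$, are
\begin{align*}
E(v)&=\inf\Big\{\limsup_{h\to0}E_h(v_h):\ v_h\to v\text{ in }\cH\Big\},\\
I(v;U)&=\inf\Big\{\liminf_{k\to\infty}\int_Ue_{h_k}(v_k)\,dm:\ v_k\to v\text{ in }\cH,\ h_k\to0\Big\}.
\end{align*}
By diagonal arguments, both infima are attained and both functionals are lower semicontinuous. Each $E_h$ is convex, hence so is $E$. The monotonicity of $\cE_h$ gives
\begin{equation}\label{lower}
\cE(\psi\circ v)\le2E(v)\quad\text{for every $\rho$-invariant $1$-Lipschitz }\psi:Y\to\R^L.
\end{equation}
It also shows that $E=\frac12\cE$ for real functions on $X$.

Let $\osc(v)$ be the oscillation of $v$ on $K$. It is finite exactly when $v$ is locally bounded. Every unit ball has a translate inside $K$, so a chain of unit balls gives
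\begin{equation}\label{growth}
d(v,y)\le C\osc(v)\,w\quad\text{a.e., for $y$ in the range of }v|_K,
\end{equation}
where $C$ depends only on $X$.

\begin{lem}
Maps of finite energy are dense in $\cH$.
\end{lem}
\begin{proof}
It suffices to approximate a map equal to $\rho(g)y_i$ on $gA_i$, where $A_i\subset B(x_i,r_0)$ and the finitely many sets $\pi A_i$ partition $X$. By regularity there is a partition of unity $\chi_i\in\cF\cap C(X)$, with $\chi_i$ supported in $\pi B(x_i,2r_0)$ and arbitrarily close to $1_{\pi A_i}$ in $L^2$. Lift $\chi_i$ to a function $\tilde\chi_i$ supported in $B(x_i,2r_0)$, and let $v(x)$ be the barycenter of $\sum_{i,g}\tilde\chi_i(g^{-1}x)\delta_{\rho(g)y_i}$.

The barycenter is $1$-Lipschitz for the $L^1$ Wasserstein distance \cite[Theorem~6.3]{St03}. Hence $v$ is close to the given map. Moreover $d(v(x),v(x'))$ is at most $C\sum_i|\chi_i(x)-\chi_i(x')|$ if $d(x,x')<r_0$, and at most $C(1+d(x,x'))$ in general. By Lemma~\ref{steps}(iii), $E(v)<\infty$.
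\end{proof}

By \cite{Jost98,May} and \cite[Theorem~4.0.4]{AGS}, each $u_0\in\cH$ is the starting point of a unique continuous curve $u_t$ in $\cH$, locally Lipschitz for $t>0$, such that
\begin{equation}\label{EVI}
\frac{d^+}{dt}\,\frac12d_2^2(u_t,v)\le E(v)-E(u_t)\qquad\text{for all }t>0,\ v\in\cH.
\end{equation}
Here $d^+/dt$ is the upper right derivative. The energy $E(u_t)$ is finite for $t>0$ and decreases to $\inf E$. We call $u_t$ the \emph{harmonic map heat flow} of $u_0$. For real functions on $X$ it is $P_tu_0$, so (ii) implies (i) in Theorem~\ref{T2}. From now on we assume (S).

\section{\bf Comparison with the linear heat flow}\label{S3}

Let $\varphi:Y\to\R$ be $\kappa$-convex, $\kappa\ge0$, and suppose that
$$
|\varphi(p)-\varphi(q)|\le C\big(1+d(p,y_0)+d(q,y_0)\big)d(p,q).
$$
The main examples are $d(\cdot,y)$, with $\kappa=0$, and $\frac12d^2(\cdot,y)$, with $\kappa=1$. For $x\in F$ we have $d(v(gx),y_0)\le d(v(x),y_0)+Cw(gx)$. Hence $v\mapsto\varphi\circ v$ maps $\cH$ to the dual of $\cT$, and is Lipschitz on bounded sets. Pairings with elements of $\cT$ are integrals over $\tX$.

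\begin{theorem}\label{comparison}
Let $0\le s<t$ and $0\le\eta\in\cT$. Let $U\subset X$ be open, and suppose that $P_\sigma\bar\eta\ge c\ge0$ on $U$ for $0\le\sigma\le t-s$. Then every flow satisfies
\begin{equation}\label{J1}
\la\eta,\varphi\circ u_t\ra+\kappa c\int_s^tI(u_\sigma;U)\,d\sigma\le\la P_{t-s}\eta,\varphi\circ u_s\ra .
\end{equation}
In particular,
\begin{equation}\label{J}
\varphi\circ u_t\le P_{t-s}(\varphi\circ u_s)\quad\text{a.e. on }\tX.
\end{equation}
\end{theorem}
\begin{proof}
(i) Let $\eta\ge0$ be in the domain of $\Delta$, with $\bar\eta\ge c$ on $U$. The function
$$
\Phi_x(p)=\sum_g\eta(gx)\varphi(\rho(g)p)
$$
is $\kappa\bar\eta(x)$-convex on $Y$, and $\Phi_{gx}(\rho(g)p)=\Phi_x(p)$. For $v\in\cH$ and $\eps>0$, let $J_\eps v(x)$ be the minimizer of $\eps\Phi_x+\frac12d^2(\cdot,v(x))$. The map $J_\eps v$ is equivariant. The slope bound on $\varphi$ gives $d(J_\eps v,v)\le C\eps(1+d(v,y_0))$ on $F$.

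Write $p,q$ for the values of $v$ at $x,x'$, and $p',q'$ for those of $J_\eps v$. By strong convexity,
$$
\eps\Phi_x(p')+\tfrac12d^2(p,p')+\tfrac12(1+\eps\kappa\bar\eta(x))d^2(p',q')\le\eps\Phi_x(q')+\tfrac12d^2(p,q').
$$
Add the same inequality with $x$ and $x'$ interchanged, and use the CAT(0) quadrilateral inequality
$$
d^2(p,q')+d^2(q,p')\le d^2(p,q)+d^2(p',q')+d^2(p,p')+d^2(q,q').
$$
With $f=\varphi\circ J_\eps v$, the result is
\begin{multline*}
\tfrac12\big(1+\eps\kappa\bar\eta(x)+\eps\kappa\bar\eta(x')\big)d^2(p',q')\\
\le\tfrac12d^2(p,q)-\eps\sum_g\big(\eta(gx)-\eta(gx')\big)\big(f(gx)-f(gx')\big).
\end{multline*}
The same computation shows that the minimizer is continuous in $(x,p)$ and $1$-Lipschitz in $p$. So $J_\eps$ is a nonexpansive map of $\cH$.

Put $(x,x')=(Z_0,Z_h)$, divide by $2h$ and apply $\bE_m$. The sum over $G$ unfolds to an integral over $\tX$, which by symmetry equals $2\la\eta-P_h\eta,f\ra$. Therefore
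$$
E_h(J_\eps v)+\eps\kappa\int_X\bar\eta\,e_h(J_\eps v)\,dm\le E_h(v)+\eps\Big\la\frac{P_h\eta-\eta}h,\varphi\circ J_\eps v\Big\ra .
$$
Applying this to a family $v_h\to v$ which attains $E(v)$, we obtain
\begin{equation}\label{key}
E(J_\eps v)+\eps\kappa c\,I(J_\eps v;U)\le E(v)+\eps\la\Delta\eta,\varphi\circ J_\eps v\ra .
\end{equation}

(ii) The minimum
$$
\Psi_\eps(v)=\min_{v'\in\cH}\Big\{\la\eta,\varphi\circ v'\ra+\frac1{2\eps}d_2^2(v,v')\Big\}
$$
is attained at $J_\eps v$ and is locally Lipschitz in $v$. Use $J_\eps u_\sigma$ as a competitor at times slightly later than $\sigma$. Then \eqref{EVI} and \eqref{key} give
$$
\frac{d^+}{d\sigma}\Psi_\eps(u_\sigma)\le\frac{E(J_\eps u_\sigma)-E(u_\sigma)}\eps\le\la\Delta\eta,\varphi\circ J_\eps u_\sigma\ra-\kappa c\,I(J_\eps u_\sigma;U).
$$
Integrate over $[a,b]$ and let $\eps\to0$. By Fatou's lemma and lower semicontinuity,
\begin{equation}\label{fixed}
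\la\eta,\varphi\circ u_b\ra+\kappa c\int_a^bI(u_\sigma;U)\,d\sigma\le\la\eta,\varphi\circ u_a\ra+\int_a^b\la\Delta\eta,\varphi\circ u_\sigma\ra\,d\sigma .
\end{equation}

(iii) Let $\eta$ be as in the theorem and in the domain of $\Delta$. On each interval $[a,b]$ of a partition of $[s,t]$, apply \eqref{fixed} to $P_{t-b}\eta$. Its right-hand side is $\la P_{t-a}\eta,\varphi\circ u_a\ra+o(b-a)$, uniformly as the mesh tends to zero. Summation gives \eqref{J1}. A general $\eta$ is the limit in $\cT$ of $\delta^{-1}\int_0^\delta P_\sigma\eta\,d\sigma$, and these satisfy the hypothesis with constants tending to $c$.
\end{proof}

If $u_t$ is continuous and $u_s$ is locally bounded, then \eqref{J} holds at every point, by Lemma~\ref{equi}.

\section{\bf Continuity of the harmonic map heat flow}\label{S4}

Let $u_0$ be locally bounded. If $y$ is in the range of $u_t|_K$ and $0\le s\le1$, then \eqref{growth}, \eqref{J} and Lemma~\ref{steps}(i) give
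\begin{equation}\label{bound}
d(u_{t+s},y)\le C\osc(u_t)\,w,\qquad\text{and so}\qquad\osc(u_{t+s})\le C\osc(u_t).
\end{equation}
Here $C$ depends only on $\tX$.

\begin{prop}\label{cont}
Let $x_0\in K$ and $A,s_0,\eps>0$, and let $k\ge1$. There is $\delta>0$, depending only on these data and $\tX$, with the following property. Suppose that $d(u_\sigma,y_*)\le Aw$ for $t-s_0\le\sigma\le t$, and that the closed ball of radius $A(R_0+2)$ about $y_*$ has an $\eps$-net $y_1,\dots,y_k$. Then for some $i$,
$$
d(u_\sigma,y_i)\le2\eps\quad\text{a.e. on }B(x_0,\delta),\quad\text{for all }\sigma\in[t-\delta,t].
$$
\end{prop}
\begin{proof}
Put $A'=A(R_0+3)$ and $\theta=\eps/(6k)$. We first choose a sequence of scales which does not depend on the flow. Given $s_j$, Lemma~\ref{equi} provides $0<\delta_j<\min\{1,s_j/2\}$ such that
$$
|P_{s_j-s}f(x)-P_{s_j}f(x_0)|\le\theta\quad\text{for }|f|\le A'w,\quad x\in B_j:=B(x_0,\delta_j),\quad0\le s\le\delta_j.
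$$
By Lemma~\ref{steps}(i) we can then choose $0<s_{j+1}\le\delta_j$ such that
$$
\bP_{x_0}(Z_{s_{j+1}}\notin B_j)\le\tfrac12,\qquad\bE_{x_0}[A'w(Z_{s_{j+1}});Z_{s_{j+1}}\notin B_j]\le\theta .
$$

We have $d(u_\sigma,y_i)\le A'w$. By \eqref{J} and absolute continuity, the functions
$$
g_i(s)=P_s\big(d(u_{t-s},y_i)\big)(x_0),\qquad0<s\le s_0,
$$
are nondecreasing. They take values in an interval $[0,C_1]$ determined by the data. Hence there is $j\le kC_1/\theta$ such that $g_i(s_j)-g_i(s_{j+1})\le\theta$ for all $i$. Again by \eqref{J},
\begin{equation}\label{sup}
d(u_{t-s},y_i)\le g_i(s_j)+\theta\quad\text{a.e. on }B_j,\quad0\le s\le\delta_j .
\end{equation}

Since $w\le R_0+2$ on $B_j$, the values of $u_{t-s_{j+1}}$ on $B_j$ lie within $\eps$ of the net. So for some $i$, the event that $Z_{s_{j+1}}$ lies in $B_j\cap\{d(u_{t-s_{j+1}},y_i)\le\eps\}$ has probability $q\ge1/(2k)$. Using \eqref{sup} on the rest of $B_j$, we find
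$$
g_i(s_j)-\theta\le g_i(s_{j+1})\le q\eps+(1-q)(g_i(s_j)+\theta)+\theta .
$$
Thus $g_i(s_j)+\theta\le\eps+3\theta/q\le2\eps$. By \eqref{sup} we may take $\delta=\min\{\delta_j:j\le kC_1/\theta\}$.
\end{proof}

Suppose that $Y$ is locally compact, so that its closed balls are compact. By \eqref{bound}, the proposition applies with one $\delta$ for all $t$ in a compact subset of $(0,\infty)$. So the space-time oscillation of $u$ vanishes at every point of $K\times(0,\infty)$, and by equivariance everywhere. If $u_0$ is continuous, then
$$
d(u_t(x),u_0(x))\le\bE_x\,d(u_0(Z_t),u_0(x)),
$$
which tends to zero uniformly as $t\to0$. We have proved the following statement, and with it the equivalence in Theorem~\ref{T2}.

\begin{theorem}\label{contthm}
Let $Y$ be locally compact and $u_0$ locally bounded. Then the flow is continuous on $\tX\times(0,\infty)$, and up to $t=0$ if $u_0$ is continuous.
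\end{theorem}

\section{\bf Convergence of the flow into spaces of nonpositive curvature}\label{S5}

In this section $Y$ is locally compact and $u_0$ is locally bounded.

\subsection{\bf A uniform bound on the oscillation}

\begin{lem}\label{osc}
Suppose that for each $t\ge1$ there are $x_t\in F$ and $y_t\in Y$ with $P_1(d(u_t,y_t))(x_t)\le C_0$. Then there is $A$ such that $d(u_{t+s},y_t)\le Aw$ for all $t\ge1$ and $0\le s\le1$.
\end{lem}
\begin{proof}
By Lemma~\ref{equi}, $\bP_x(Z_1\in K)$ has a positive lower bound for $x\in F$. Hence $y_t$ lies at bounded distance from $u_t(K)$. In view of \eqref{bound}, it suffices to show that $\osc(u_{t+1})\le\frac12\osc(u_t)$ whenever $\osc(u_t)$ is large.

Suppose that $M_k=\osc(u_{t_k})\to\infty$, and put $f_k=d(u_{t_k},y_{t_k})/M_k$. By \eqref{growth}, $0\le f_k\le Cw$. Along a subsequence, $x_{t_k}\to x$ and $f_k/w\to f/w$ weakly-$*$ in $L^\infty$. By Lemma~\ref{equi}, $P_1f_k\to P_1f$ locally uniformly. Thus $P_1f(x)=0$. The law of $Z_1$ is equivalent to $m$, so $f=0$ a.e. Now \eqref{J} gives
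$$
\osc(u_{t_k+1})\le2M_k\sup_KP_1f_k=o(M_k).\qedhere
$$
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T2}]
By \eqref{EVI}, the $d_2$-distance from $u_t$ to any minimizer is nonincreasing. If there is a minimizer, $u_t$ is therefore bounded in $\cH$, and $\int_FP_1(d(u_t,y_0))\,dm$ is bounded. So Lemma~\ref{osc} applies with $y_t=y_0$. By Proposition~\ref{cont} and the Arzel\`a--Ascoli theorem, $\{u_t\}_{t\ge2}$ is precompact for uniform convergence. A limit point $v$ as $t\to\infty$ is a minimizer, by lower semicontinuity. Then $d_2(u_t,v)$ decreases to zero, so $v$ is the only limit point.
\end{proof}

\subsection{\bf Compact targets}
Let $\sN$ and $u_0$ be as in Theorem~\ref{T1}. The universal covering $\varpi:Y\to\sN$ is a locally compact CAT(0) space \cite[II.4.1]{BH}, on which $\Pi=\pi_1(\sN)$ acts freely and cocompactly. Let $\tX$ be a component of $\{(x,y):u_0(x)=\varpi(y)\}$, let $G\subset\Pi$ be its stabilizer, and let $\rho$ be the inclusion.

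The maps homotopic to $u_0$ are exactly the projections of continuous maps in $\cH$. Two equivariant lifts of one map differ by an element of $\Pi$ which centralizes $G$. Such an element acts isometrically on $\cH$ and preserves $E$. This defines the energy and the flow for maps into $\sN$.

\begin{lem}\label{LZ}
Every continuous $v\in\cH$ satisfies $\bE_m\,d(v(Z_0),v(Z_1))\le C(1+E(v))$, where $C$ depends only on $\sN$.
\end{lem}
\begin{proof}
Choose $a>0$ such that $\varpi$ is isometric on balls of radius $4a$, and an $a$-net $z_1,\dots,z_k$ of $\sN$. By \eqref{lower}, the functions $f_i=d(\varpi v,z_i)$ satisfy $\cE(f_i)\le2E(v)$. Cut $[0,1]$ at the successive times when $v(Z)$ has moved a distance $3a$. During each completed step some $f_i(Z)$ changes by at least $a$.

For the stationary process, the Lyons--Zheng decomposition \cite[Theorem~5.7.1]{FOT} reads
$$
f_i(Z_t)-f_i(Z_0)=\tfrac12M^i_t+\tfrac12\big(\widehat M^i_{1-t}-\widehat M^i_1\big),\qquad0\le t\le1.
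$$
Here $M^i$ and $\widehat M^i$ are continuous martingales, for the forward and the backward filtration, with second moment $2\cE(f_i)$ at time $1$. So during each completed step one of these $2k$ martingales changes by at least $a$.

An interval on which a continuous martingale $M$ changes by at least $a$ contains one of the successive stopping times at which $M$ has moved by $a/2$. The expected number of these times in $[0,1]$ is at most $4a^{-2}\bE M_1^2$. Hence the expected number of completed steps of $v(Z)$ is at most $CE(v)$.
\end{proof}

Since $E(u_t)\le E(u_1)$ for $t\ge1$, Lemma~\ref{osc} applies with a suitable $x_t$ and $y_t=u_t(x_t)$. By cocompactness, the number $k$ in Proposition~\ref{cont} can be chosen independently of $y_*$. Together with Theorem~\ref{contthm}, this shows that
\begin{equation}\label{unif}
\text{the maps $u_t$, $t\ge0$, are uniformly equicontinuous.}
\end{equation}

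Choose $t_k\to\infty$ such that $\varpi u_{t_k}$ converges uniformly to a map $u_\infty:X\to\sN$. After discarding finitely many $k$, let $v_k(x)$ be the point of $\varpi^{-1}(u_\infty(\pi x))$ nearest to $u_{t_k}(x)$. Then $v_k$ is a continuous equivariant lift of $u_\infty$, and $\sup d(u_{t_k},v_k)\to0$. We have $v_1=c_kv_k$, where $c_k\in\Pi$ centralizes $G$. Thus $c_ku_{t_k}\to v_1$ in $\cH$, and
$$
E(v_k)=E(v_1)\le\lim_{l\to\infty}E(u_{t_l})=\inf E .
$$
By \eqref{EVI}, $d_2(u_t,v_k)\le d_2(u_{t_k},v_k)$ for $t\ge t_k$. So $\varpi u_t\to u_\infty$ in $L^2$ as $t\to\infty$, and the convergence is uniform by \eqref{unif}. This proves the first part of Theorem~\ref{T1}.

\subsection{\bf Riemannian targets}
Now let $\sN\subset\R^L$ be a closed manifold of nonpositive sectional curvature. We regard $\varpi$ as a map into $\R^L$.

\begin{definition}
A \emph{continuous weak solution} of \eqref{HHF} is a map $u\in C(X\times[0,\infty),\sN)$ with initial value $u_0$, whose components lie in $H^1_{loc}((0,\infty),L^2)\cap L^2_{loc}((0,\infty),\cF)$, and such that for a.e. $t$,
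$$
\la\partial_tu,\xi\ra+\cE(u_t,\xi)=0
$$
for all $\xi\in(\cF\cap C(X))^L$ tangent to $\sN$ along $u_t$.
\end{definition}

Let $v\in\cH$ be continuous and $\eps>0$. Then $d(v(x),v(x'))\le(1+\eps)|\varpi v(x)-\varpi v(x')|$ when $d(x,x')$ is small. With Lemma~\ref{steps}(iii) and \eqref{lower}, this gives $E(v)=\frac12\cE(\varpi v)$. We therefore drop $\varpi$ for the rest of this section.

If $E(v)<\infty$ and $\xi\in(\cF\cap C(X))^L$ is tangent along $v$, then $\exp_v(\eps\xi)=v+\eps\xi+\eps^2R(\eps,v,\xi)$ with $R$ smooth. Hence
\begin{equation}\label{var}
E(\exp_v(\eps\xi))=E(v)+\eps\cE(v,\xi)+O(\eps^2).
\end{equation}
Write $\log=\exp^{-1}$ on $Y$. At every time where $u_t$ is differentiable in $L^2$, the derivative of $\frac12d_2^2(u_t,v)$ is $-\la\partial_tu,\log_{u_t}v\ra$. Taking $v=\exp_{u_t}(\pm\eps\xi)$ in \eqref{EVI}, we see that the flow is a weak solution.

Conversely, let $u,u'$ be continuous weak solutions, lifted so that they agree at $t=0$. The field $\xi=\log_{u_t}u'_t$ is locally a smooth function of the two $\sN$-valued maps. By a partition of unity it is an admissible test field for a.e. $t$. Convexity and \eqref{var} give
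$$
-\la\partial_tu,\xi\ra=\cE(u_t,\xi)\le E(u'_t)-E(u_t).
$$
Adding the same inequality with $u$ and $u'$ interchanged shows that $d_2(u_t,u'_t)$ is nonincreasing. So $u=u'$, and Theorem~\ref{T1} is proved.

\section{\bf H\"older estimates for the harmonic map heat flow}\label{S6}

The following conditions are imposed on $X$, for some $\beta\ge2$ and all $0<t\le1$. We write $V(x,r)=m(B(x,r))$, and $p_t$ for the transition density.
\begin{mdframed}
\begin{itemize}
\item[(M)] $\bE_x\,d_X^2(x,Z_t)\le Ct^{2/\beta}$.
\item[(R)] $|P_tf(x)-P_tf(x')|\le C\big(t^{-1/\beta}d(x,x')\big)^\alpha\|f\|_\infty$.
\item[(H)] The measure $m$ is doubling. For some $\lambda_0\ge1$, all $f\in\cF$ and all balls $B$ of radius $r$,
$$\int_B|f-f_B|^2\,dm\le Cr^\beta\,\Gamma(f)(\lambda_0B).$$
Moreover $p_t(x,z)\le C/V(x,t^{1/\beta})$, and for each $A$ there is $c_A>0$ such that $p_t(x,z)\ge c_A/V(x,t^{1/\beta})$ when $d(x,z)\le At^{1/\beta}$.
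\end{itemize}
\end{mdframed}
By Lemma~\ref{steps} and Chebyshev's inequality, (M) also holds for the distance of $\tX$.

Let $\omega(r,t)$ be the supremum of the oscillations of $u_\sigma$ on balls of radius $r$ in $\tX$, over $t\le\sigma\le T$. We take $T=\infty$ in Section~\ref{S6.1} and $T=1$ in Section~\ref{S6.2}. If $t\le\sigma\le T$ and $y$ is in the range of $u_\sigma$ on $B(x_0,r)$, a chain of balls gives
\begin{equation}\label{chain}
d(u_\sigma,y)\le\big(2+d(\cdot,x_0)/r\big)\,\omega(r,t)\quad\text{a.e.}
\end{equation}

\subsection{\bf Riemannian targets}\label{S6.1}
\begin{proof}[Proof of Theorem~\ref{T3}{\rm(i)}]
Write $\bar u_t=\varpi u_t$. The components $\varpi^l$ have bounded Hessian on $Y$. So there is $C$ such that $\pm\varpi^l+Cd^2(\cdot,y)$ is convex for every $y$. Apply \eqref{J} to these functions at a point $x$, with $y=u_{t-s}(x)$. By \eqref{chain} and (M),
\begin{equation}\label{quad}
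\|\bar u_t-P_s\bar u_{t-s}\|_\infty\le C\omega(r,t-s)^2\qquad\text{for }s\le r^\beta\le1 .
\end{equation}

Put $a_j=2^{-j}a_0$, $s_j=a_j^\beta$, $T_j=\sum_{i<j}s_i$ and $\omega_j=\omega(a_j,T_j)$. By \eqref{unif}, $\omega_j\to0$. Choose $a_0$ so small that all $T_j\le t_0$ and $\varpi$ is uniformly bi-Lipschitz on sets of diameter $\omega_0$.

For $t\ge T_k$ and $j<k$ we have $t-s_j\ge T_j$. The functions $q_j=P_{s_j}\bar u_{t-s_j}$ satisfy
$$
q_{j+1}-q_j=P_{s_{j+1}}\big(\bar u_{t-s_{j+1}}-P_{s_j-s_{j+1}}\bar u_{t-s_j}\big).
$$
By (R) and \eqref{quad}, the $C^\alpha$ seminorm of this difference is at most $C2^{j\alpha}\omega_j^2$. That of $q_0$ is bounded, and $\|\bar u_t-q_{k-1}\|_\infty\le C\omega_{k-1}^2$. Adding up the oscillations on a ball of radius $a_k$, we find that $b_k=2^{k\alpha}\omega_k$ satisfies
$$
b_k\le C+C\sum_{j<k}\omega_jb_j,\qquad\text{hence}\qquad b_k\le C\prod_{j<k}(1+C\omega_j).
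$$
Since $\omega_j\to0$, it follows first that $b_k\le C2^{k\alpha/2}$. Then $\sum\omega_j<\infty$, and the same inequality shows that $b_k$ is bounded.
\end{proof}

\subsection{\bf Arbitrary CAT(0) targets}\label{S6.2}
Assume (M) and (H), and put $\Lambda=4\lambda_0+3$. In place of local compactness we use a Poincar\'e inequality of weak type.

\begin{lem}\label{poincare}
Let $B\subset\tX$ be a ball of radius $r\le r_0/\Lambda$, let $v\in\cH$ and $a>0$. There is $y$ in the range of $v|_B$ such that
$$
m\big(B\cap\{d(v,y)>a\}\big)\le Ca^{-2}r^\beta I(v;\pi(\Lambda B)).
$$
\end{lem}
\begin{proof}
Identify $\Lambda B$ with its projection. We may assume that $I(v;\Lambda B)$ is finite and is attained by $v_k\to v$, $h=h_k\to0$. We may also assume that $e_h(v_k)m$ converges vaguely on $\Lambda B$ to a measure $\nu$, whose mass is then at most $I(v;\Lambda B)$.

Take $\chi\in\cF\cap C_c(\Lambda B)$ with $0\le\chi\le1$ and $\chi=1$ on $(\Lambda-1)B$. For a bounded $1$-Lipschitz $\psi:Y\to\R$, regard $f_k=\chi\psi(v_k)$ and $f=\chi\psi(v)$ as functions on $X$. Let $0\le\zeta\in\cF\cap C_c((\Lambda-2)B)$. By Lemma~\ref{steps}(iii),
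\begin{gather*}
\cE_h(f_k)\le2\int_{\Lambda B}e_h(v_k)\,dm+2\|\psi\|_\infty^2\cE(\chi)+o(1),\\
\int\zeta e_h(f_k)\,dm\le\int\zeta e_h(v_k)\,dm+o(1).
\end{gather*}
In particular $f\in\cF$. The polarization of $e_h$ satisfies $e_h(f_k)\ge2e_h(f_k,f)-e_h(f)$ and
$$
2\int\zeta e_h(f_k,f)\,dm=\cE_h(\zeta f_k,f)+\cE_h(f_k,\zeta f)-\cE_h(f_kf,\zeta).
$$
Each term on the right has the form $\cE_h(g_k,g')$, where $g_k\to g$ in $L^2$, $\cE_h(g_k)$ is bounded and $g'\in\cF$. Such a term tends to $\cE(g,g')$: this is clear for $g'$ in the domain of the generator, and follows in general from $\cE_h\le\cE$. So $\int\zeta e_h(f_k,f)\,dm$ tends to $\int\zeta\,d\Gamma(f)$, and likewise $\int\zeta e_h(f)\,dm$. We conclude that $\Gamma(f)\le\nu$ on $(\Lambda-2)B$.

Put $\cM(x)=\sup_{s\le4\lambda_0r}\nu(B(x,s))/V(x,s)$. Summing the Poincar\'e inequality over dyadic balls gives $|f(x)-f(x')|^2\le C_1r^\beta(\cM(x)+\cM(x'))$ at Lebesgue points $x,x'\in B$. Let $\psi$ run through $\min\{d(\cdot,y_i),l\}$, with $l\in\mathbb N$ and $(y_i)$ dense in the image of $v$. Then
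$$
d^2(v(x),v(x'))\le C_1r^\beta\big(\cM(x)+\cM(x')\big)
$$
for $x,x'\in B$ outside a null set.

With $b=a^2/(2C_1r^\beta)$, the maximal inequality gives $m(B\cap\{\cM>b\})\le C\nu(\Lambda B)/b$. If $B\cap\{\cM\le b\}$ has positive measure, take $y=v(x')$ for a typical point $x'$ of this set. Otherwise any $y$ will do.
\end{proof}

The selection of a scale with small energy in the next proof follows the elliptic arguments of \cite{GH,Jost97}.

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(ii)}]
We claim that there is $\theta\in(0,\frac12)$, depending only on $\tX$, such that
\begin{equation}\label{decay}
\omega(\theta r,t+r^\beta)\le\tfrac12\,\omega(r,t)\qquad\text{for }r\le r_0,\quad t+r^\beta\le1.
\end{equation}
After scaling $Y$ we may assume $\omega(r,t)=1$. Fix $x_0\in\tX$ and $t_1\in[t+r^\beta,1]$. Let $A\ge1$ and $k\in\mathbb N$ be large, and put $a_j=2^{-j}r/(A\Lambda)$ and $s_j=a_j^\beta$.

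Take $0\le\eta\in C_c(B(x_0,a_k))$ of integral one, and $y_*$ in the range of $u_{t_1-r^\beta}$ on $B(x_0,r)$. The function
$$
Q(s)=\la P_s\eta,\tfrac12d^2(u_{t_1-s},y_*)\ra,\qquad0\le s\le r^\beta,
$$
is nonnegative and nondecreasing, and $Q(r^\beta)\le C$ by \eqref{chain} and (M). For $j<k$ and $s\in[s_{j+1},s_j]$, (H) gives $P_s\bar\eta\ge c'_A/V(x_0,a_j)$ on $U_j=\pi B(x_0,\Lambda Aa_j)$. Hence by \eqref{J1},
$$
\frac{c'_A}{V(x_0,a_j)}\int_{s_{j+1}}^{s_j}I(u_{t_1-s};U_j)\,ds\le Q(s_j)-Q(s_{j+1}).
$$
Summing over $j$, we find $j<k$ and $s\in[s_{j+1},s_j]$ such that $v=u_{t_1-s}$ satisfies
$$
a_j^\beta I(v;U_j)\le C_AV(x_0,a_j)/k .
$$
Lemma~\ref{poincare} on $B=B(x_0,Aa_j)$ gives $y$ in the range of $v|_B$ with
$$
m\big(B\cap\{d(v,y)>\tfrac1{12}\}\big)\le C_AV(x_0,a_j)/k .
$$
On $B$ we have $d(v,y)\le1$. Outside $B$, \eqref{chain} gives $d(v,y)\le3d^2(\cdot,x_0)/(Aa_j)^2$. By \eqref{J}, the upper bound for $p_s$, and (M), for a.e. $x\in B(x_0,a_j)$,
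$$
d(u_{t_1}(x),y)\le P_s(d(v,y))(x)\le\frac1{12}+\frac{C_A}k+\frac C{A^2}.
$$
Choose $A$ and then $k$ to make this at most $\frac14$. This proves \eqref{decay} with $\theta=2^{-k}/(A\Lambda)$.

By \eqref{bound}, $\omega(1,0)\le C\osc(u_0)$. Iterate \eqref{decay} from time $0$ and radius $r_0t^{1/\beta}/2$. With $\theta^\gamma=\frac12$ we obtain
$$
\omega(r,t)\le C\osc(u_0)(r/t^{1/\beta})^\gamma\qquad\text{for }r\le1.
$$
Finally, \eqref{J}, \eqref{chain} and (M) give $d(u_s(x),u_t(x))\le C\omega((s-t)^{1/\beta},t)$.
\end{proof}

\section{\bf The harmonic map heat flow on conic manifolds with arbitrary link}\label{S7}

A conic manifold is bi-Lipschitz equivalent to a compact admissible polyhedron, so it is doubling and satisfies the Poincar\'e inequality \cite{EF}. By \cite{St96} it has a continuous heat kernel with two-sided Gaussian bounds. Hence it is a diffusion space satisfying (S), (M) and (H) with $\beta=2$. The Gaussian bound also implies $\|\Delta P_tf\|_\infty\le Ct^{-1}\|f\|_\infty$ for $t\le1$; see \cite{Dav}. The tips have zero capacity.

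\subsection{\bf The optimal exponent}
We verify (R); compare \cite{ACM} for related elliptic estimates. It suffices to treat small $t$. Rescale so that $t=1$, and let $q=P_1f$ with $|f|\le1$. Then $|q|+|\Delta q|\le C$. At distance at least $1$ from the tips, interior estimates give $|\nabla q|\le C$.

Near a tip, let $\bar q(x)$ be the mean of $q(x,\cdot)$ over the corresponding component of $\B$, and let $z(x)$ be the $L^2$ norm of $q(x,\cdot)-\bar q(x)$ there. Since $\bar q$ is bounded and $(x^n\bar q')'=O(x^n)$, we have $\bar q(x)=\bar q(0)+O(x^2)$. Where $z>0$,
$$
\mathcal Lz:=z''+\frac nxz'-\frac{\alpha(\alpha+n-1)}{x^2}z\ge-C .
$$
The operator $\mathcal L$ annihilates $x^\alpha$ and $x^{1-n-\alpha}$, while $\mathcal Lx^2\ge n+2$. Compare $z$ on $(0,2]$ with $C_1x^\alpha-C_2x^2+\eps x^{1-n-\alpha}$, choosing first $C_2$ and then $C_1$ large. Letting $\eps\to0$, the maximum principle gives $z\le C_1x^\alpha$. Interior estimates on dyadic annuli then yield
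$$
|q-\bar q(0)|+x|\nabla q|\le Cx^\alpha\qquad\text{for }x\le1,
$$
and (R) follows.

For a connected link $\B$, let $X_\B$ be the completion of $(0,3)\times\B$ with the metric $dx^2+\phi(x)^2g_\B$. Here $\phi$ is smooth and positive, equal to $x$ on $(0,1]$ and to $3-x$ on $[2,3)$. For $a>0$, the first Friedrichs eigenfunction $R_a>0$ of
\begin{equation}\label{ODE}
R''+n\frac{\phi'}\phi R'-\frac a{\phi^2}R=-\mu R
\end{equation}
is the regular Frobenius solution near each tip. Thus $R_a\sim cx^\vartheta$ as $x\to0$, where $c>0$, $\vartheta>0$ and $\vartheta(\vartheta+n-1)=a$.

If $e$ is an eigenfunction of $-\Delta_\B$ for $\lambda$, then $e^{-\mu t}R_\lambda(x)e(y)$ solves the heat equation on $X_\B$. Reduced modulo $2\pi$, it is a flow into the circle which lies in no $C^{\alpha'}$ with $\alpha'>\alpha$. This proves Theorem~\ref{T4}(i).

\subsection{\bf Loss of regularity for singular targets}
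The following example is modelled on the CAT(0) cones over expanders in \cite{Kon}. There are closed hyperbolic surfaces $(\Sigma,g_\Sigma)$ with first positive eigenvalue at least $3/16$ and arbitrarily large systole $\ell$, namely congruence covers of a compact arithmetic surface \cite{Vig,BS}.

Take $\B=(\Sigma,\frac3{32}g_\Sigma)$ and $X=X_\B$. Then $\lambda\ge2=n$, so $\alpha=1$. Let $Y$ be the Euclidean cone over $(\Sigma,\eps^2g_\Sigma)$, with $\eps=2\pi/\ell$. This link is negatively curved and has no closed geodesic shorter than $2\pi$. So it is CAT(1), and $Y$ is CAT(0) \cite[II.4.16, II.3.14]{BH}. With $a=64\eps^2/3$, define in polar coordinates
$$
u_t(x,y)=\big(e^{-\mu t}R_a(x),\,y\big).
$$
Away from the tips, $u_t$ takes values in the smooth part of $Y$. Its tension field $\tau$ is radial, and \eqref{ODE} says exactly that $\tau=\partial_tu$. In particular $\tau$ is bounded. The map $u_t$ is not $C^\gamma$ for $\gamma>\vartheta$, and $\vartheta\to0$ as $\ell\to\infty$.

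It remains to show that $u_t$ is the flow of $u_0$. That flow is bounded, by \eqref{J}. The uniqueness proof for \eqref{EVI} only tests each of two curves against the other. So it is enough to verify \eqref{EVI} for bounded $v$ of finite energy.

Fix $t$ and write $u=u_t$. Let $v_h\to v$ attain $E(v)$. After projecting onto a ball, the $v_h$ are uniformly bounded. Let $0\le\chi\le1$ be smooth and vanish near the tips, and let $v'_h$ be the point at fraction $\chi$ of the geodesic from $u$ to $v_h$. Convexity of the distance and Minkowski's inequality give
\begin{equation}\label{up}
\sqrt{2E_h(v'_h)}\le\sqrt{2E_h(v_h)}+\Big(\int(1-\chi)^2e_h(u)\,dm\Big)^{1/2}+C\sqrt{\cE(\chi)} .
\end{equation}
For a smooth point $p\in Y$, let $\log_pq$ be the initial velocity of the geodesic from $p$ to $q$, parametrized on $[0,1]$. It is $1$-Lipschitz in $q$. Convexity, the first variation formula and the symmetry of $P_h$ give
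\begin{equation}\label{down}
E_h(v'_h)\ge E_h(u)-\la\chi\tau_h,\log_uv_h\ra,\qquad\tau_h(x)=h^{-1}\bE_x\log_{u(x)}u(Z_h).
\end{equation}
The bounded map $z\mapsto\log_{u(x)}u(z)$ is smooth near $x$, with Laplacian $\tau(x)$ at $x$. By the Gaussian bound, $\tau_h\to\tau$ uniformly on the support of $\chi$.

The cone $Y$ has a homogeneous bi-Lipschitz embedding in a Euclidean space, and the coordinates of $u$ belong to $\cF$. Hence, as in the proof of Lemma~\ref{poincare},
$$
\limsup_{h\to0}\int(1-\chi)^2e_h(u)\,dm\le C\int(1-\chi)^2|\nabla u|^2\,dm .
$$
Combine \eqref{up} and \eqref{down} and let $h\to0$. Then let $\chi\to1$ with $\cE(\chi)\to0$, which is possible because the tips have zero capacity. We obtain
$$
E(v)-E(u_t)\ge-\la\partial_tu,\log_{u_t}v\ra=\frac{d}{dt}\,\frac12d_2^2(u_t,v).
$$
This is \eqref{EVI}, and Theorem~\ref{T4} is proved.

\end{document}
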